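\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pyr}{Pyr}

\begin{document}

\title[Smooth toric varieties satisfying a Laplace equation]{Smooth toric varieties satisfying a Laplace equation of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension, the smooth projective toric varieties that satisfy a Laplace equation of order 2. The answer was known for surfaces and threefolds \cite{P}, and for minimal monomial Togliatti systems of cubics \cite{MM}.

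More precisely, every such variety is a scroll, or a toric bundle whose fibre is obtained from a primitive variety by repeating Cox coordinates, and all its Laplace equations come from structures of these two kinds. There are finitely many primitive varieties in each dimension, and we list them. Their polytopes are orbit polytopes of Weyl groups, and truncations of orbit polytopes, pyramids and cupolas attached to Dynkin diagrams of type $ADE$.
\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 14M25, 14N05, 53A20, 13E10, 52B20.}

\maketitle

\section{Introduction}

An $n$-dimensional projective variety satisfies a Laplace equation of order 2 when its second osculating space at a general point has dimension less than $\binom{n+2}{2}-1$. Varieties covered by lines do so for a trivial reason. Other smooth examples are scarce, and the search for them goes back to Togliatti \cite{T}, who found the surface in $\PP^5$ parametrized by the six monomials $x_i^2x_j$, $i\ne j$. Its Laplace equation expresses the fact that the six exponents lie on a circle. Mezzetti, Mir\'o-Roig and Ottaviani \cite{MMO} gave the problem an algebraic meaning: Laplace equations of projected Veronese varieties correspond to failures of the weak Lefschetz property. The ideals that arise in this way are called Togliatti systems.

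\vskip 2mm
Two classification results are known for smooth toric varieties. Perkinson \cite{P} treated surfaces and threefolds. Micha{\l}ek and Mir\'o-Roig \cite{MM} treated, in any dimension, the varieties given by minimal monomial Togliatti systems of cubics, and thereby proved a conjecture of \cite{MMO} which corrected one of Ilardi \cite{I}. Related work deals with Togliatti systems having few generators \cite{MeM,MiS}, and with complete linear systems \cite{L,LU}.

\vskip 2mm
Here we solve the problem for all smooth toric varieties, with no assumption on the dimension, on the degree of the monomials, or on minimality. We show that the Laplace equations of order 2 come from scroll structures and from fibrations onto certain \emph{primitive} polytopes, and we give the complete list of these polytopes (Theorem \ref{mainthm}). It is governed by root systems. The systems of \cite{MM} which are not scrolls all come from one series in the list, the truncated simplices. The list also contains polytopes of every Dynkin type, truncations of the Gosset polytopes, and examples whose Laplace equation has an indefinite symbol.

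Some ingredients come from elsewhere. Simple orbit polytopes of Weyl groups were classified by Renner \cite{R}. Walking through an inscribed polytope by reflections is the basic idea of Manecke and Sanyal \cite{MS}. The operation that we call inflation is the iterated wedge construction of \cite{BBCG}.

\vskip 2mm
The paper is organized as follows. In Section 2 we translate the problem into one about quadrics through lattice points, describe fibrations, and settle the linearly normal case. In Section 3 we construct the examples and state the classification. We then reduce it to primitive polytopes (Proposition \ref{contract}) and study these through their triangular faces. If all triangles are equilateral we get an orbit polytope (Lemma \ref{equilateral}). If not, we determine the polytope near one simplex (Propositions \ref{chain} and \ref{labels}) and show that this information determines it globally.

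\vskip 2mm\noindent{\bf Notation.}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. We write $M$ for an affine lattice of rank $n$, and also for its group of translations. Lattice polytopes are taken up to affine lattice isomorphism, and $\Delta_m$ is the unit simplex of dimension $m$. A \emph{quadric} is a polynomial of degree at most 2 on $M$ with rational coefficients.

\section{Definitions and preliminary results}

\noindent{\bf A. Laplace equations.}
A variety $X\subset\PP^N$ of dimension $n$ satisfies $\delta$ Laplace equations of order 2 if the derivatives of order at most 2 of a local parametrization span, at a general point, a projective space of dimension $\binom{n+2}2-1-\delta$.

Let $A\subset M$ be a finite set that generates $M$. The toric variety $X_A\subset\PP^{|A|-1}$ is the closure of the image of $(\Bbbk^*)^n$ under the monomials with exponents in $A$. For a vertex $v$ of a lattice polytope $P$, let $E_v$ be the set of primitive vectors along the edges leaving $v$. We call these vectors the edges at $v$. The polytope is \emph{smooth} if every $E_v$ is a basis of $M$. Put
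$$A_0(P)=\{v,\ v+e \mid v\text{ a vertex of }P,\ e\in E_v\}.$$

\begin{prop}\label{dictionary}
Let $P=\conv A$.
\begin{enumerate}
\item $X_A$ is smooth if and only if $P$ is smooth and $A_0(P)\subset A$.
\item The number $\delta$ is the dimension of the space of quadrics vanishing on $A$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Chapter 5, Corollary 3.2]{GKZ} and \cite[Proposition 1.1]{P}.
\end{proof}

Our task is therefore to compute, for every smooth polytope $P$, the space $\cL(P)$ of quadrics vanishing on $A_0(P)$. For $Q\in\cL(P)$ we denote by $q$ its quadratic part, and we put $(x,y)=q(x+y)-q(x)-q(y)$. We call $q(e)$ the \emph{norm} of $e$, and say that $e$ is \emph{null} if $q(e)=0$. If $E_v=\{e_1,\dots,e_n\}$, then
\begin{equation}\label{local}
Q\Big(v+\sum x_ie_i\Big)=\sum_i q(e_i)\,x_i(x_i-1)+\sum_{i<j}(e_i,e_j)\,x_ix_j .
\end{equation}
In particular an edge that is not null has lattice length one.

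\begin{defn}
A smooth polytope $P$ is \emph{inscribed} in $Q\in\cL(P)$ if all its edges have positive norm. It is \emph{primitive} if it is inscribed in some quadric and is neither a simplex nor a product of two polytopes of positive dimension.
\end{defn}

Faces of inscribed polytopes are inscribed. We call a simplex \emph{equilateral} if its edges have the same norm.

\vskip 2mm\noindent{\bf B. Blocks.}
Let $P$ be smooth and let $e\in E_v$ lie on an edge of length $l$. The edges at $v+le$ are $-e$ and vectors $f+c(e,f)e$, where $f\in E_v\setminus\{e\}$ and $c(e,f)\in\Z$. We write $e\sim f$ if $e=f$ or if the face spanned by $e$ and $f$ is a unit triangle.

\begin{lem}\label{blocks}
\begin{enumerate}
\item The relation $\sim$ is an equivalence relation on $E_v$. A class with at least two elements spans a face which is a unit simplex.
\item If $e\not\sim f$, then $l+c(e,f)>0$, and $c(e,f)$ depends only on $f$ and on the class of $e$.
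\item If $e\not\sim f$ and $Q\in\cL(P)$, then
\begin{equation}\label{basic}
(e,f)=-c(e,f)\,q(e)=-c(f,e)\,q(f),\qquad q\big(f+c(e,f)e\big)=q(f).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $e\sim f_1,\dots,f_m$. The face spanned by these vectors has the edges $-e$, $f_i-e$ at $v+e$. Hence it is the simplex with vertices $v$, $v+e$, $v+f_i$.

(2) Put $m=l+c(e,f)$. The point $v+f+me$ lies in $A_0(P)$, so $m\ge0$. If $m=0$, the face spanned by $e,f$ has vertices $v$, $v+le$, $v+f$, and smoothness at $v+f$ gives $l=1$. Now let $e\sim e'$. Going from $v$ to $v+e'$ through $v+e$, or directly, we get $f+c(e,f)e+c''(e'-e)=f+c(e',f)e'$ for an integer $c''$. So the three coefficients agree.

(3) By \eqref{local} we have $(l-1)q(e)=0$ and $m\big((m-1)q(e)+(e,f)\big)=0$. This gives the first equality, and the others follow.
\end{proof}

The face spanned by a class is called a \emph{block}. Thus a block is a single edge or a unit simplex, and each edge lies in exactly one block. For a block $\sigma$ through $v$ and $f\in E_v$ outside $\sigma$, we write $c(\sigma,f)$ for the common value of the $c(e,f)$. We shall often use the following consequence of the lemma:
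\begin{equation}\label{acute}
\text{if $q(e)\ne0$ and $(e,f)/q(e)>0$, then $e\sim f$.}
\end{equation}
Note also that $Q=0$ if all edges are null. Indeed, all the products $(e,f)$ in \eqref{local} then vanish, either by \eqref{basic} or because $f-e$ is an edge.

\vskip 2mm\noindent{\bf C. Fibrations.}
Let $P$ and $\bar P$ be smooth polytopes of positive dimension, and let all edges of $\bar P$ have length one.

\begin{defn}
A \emph{fibration} $\pi:P\to\bar P$ is an affine lattice map such that, for every vertex $v$ of $P$, the point $\pi(v)$ is a vertex of $\bar P$ and $\pi(E_v)\setminus\{0\}=E_{\pi(v)}$. It is a \emph{scroll fibration} if $\bar P$ is a simplex and no two edges at a vertex have the same nonzero image.
\end{defn}

A fibration maps $A_0(P)$ to vertices, so $\pi^*\cL(\bar P)\subset\cL(P)$. A \emph{section} is a face spanned at some vertex $v$ by one lift of each edge at $\pi(v)$. At each vertex of a section its edges have independent images, so they correspond bijectively to the edges of $\bar P$ at the image vertex. Hence a section is mapped isomorphically onto $\bar P$.

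For a facet $F$ of $\bar P$, let $\ell_F\geq 0$ be its primitive affine equation. Given integers $r_F\ge1$, the \emph{inflation} of $\bar P$ is the smooth polytope
$$\bar P(r)=\{(y,(x_{F,i}))\mid x_{F,i}\ge0,\ x_{F,1}+\dots+x_{F,r_F}=\ell_F(y)\text{ for all }F\}.$$
In terms of monomials, one replaces the Cox coordinate of $F$ by $r_F$ variables, and each of its powers by all monomials of that degree in the new variables. The projection $\bar P(r)\to\bar P$ is a fibration. So is the induced map from the polytope of any polarized toric bundle whose fibre has polytope $\bar P(r)$. There are no others:

\begin{prop}\label{bundle}
Every fibration $\pi:P\to\bar P$ factors through an inflation $\bar P(r)$, in such a way that the toric variety of $P$ is a toric bundle over a smooth projective toric variety (possibly a point), and the fibre has polytope $\bar P(r)$.
\end{prop}
\begin{proof}
Let $x_j\ge0$ be the primitive equations of the facets of $P$, and let $S_F$ be the set of facets containing the face $\pi^{-1}(F)$. Evaluating on the edges at a vertex of this face gives $\ell_F\circ\pi=\sum_{j\in S_F}x_j$.

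Since $P$ is simple, a facet of a section is cut out by a unique facet of $P$. So on each section exactly one $x_j$ with $j\in S_F$ is not identically zero, and it equals $\ell_F\circ\pi$ there. Every $j\in S_F$ occurs in this way, as we may choose the lifts at a vertex over $F$. Hence the sets $S_F$ are disjoint. Put $r_F=|S_F|$, and let $\rho:P\to\bar P(r)$ be given by $\pi$ and the $x_j$ with $j\in\bigcup S_F$.

Each vertex $v$ lies on a section. So it lies on all facets in $S_F$ if $\pi(v)\in F$, and on all but one otherwise. Therefore $\rho(v)$ is a vertex, and the equations of these facets are lattice coordinates at $\rho(v)$. Let $H(v)$ be the set of the remaining facets through $v$. Near $v$, the map $\rho$ just forgets the coordinates in $H(v)$. Thus $|H(v)|$ is constant, and the face cut out by $H(v)$ is mapped isomorphically onto $\bar P(r)$. It follows that the normal fan of $P$ is split by the normal fans of $\bar P(r)$ and of the fibre of $\rho$ over a vertex. We conclude by \cite[Theorem 3.3.19]{CLS}.
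\end{proof}

In particular, a scroll fibration onto $\Delta_m$ is a structure of $\PP^m$-bundle with linear fibres. We close the section with this elementary case. Call a block $\sigma$ \emph{free} if it is a unit simplex and $c(\sigma,f)=0$ for all $f$.

\begin{prop}\label{scroll}
\begin{enumerate}
\item The free blocks are the sections of the scroll fibrations, and a scroll fibration $\pi$ is determined by any one of its sections $\sigma$.
\item If $Q\in\cL(P)$, every edge not contracted by $\pi$ is null for $Q-\pi^*(Q|_\sigma)$.
\item If $A=P\cap M$ and $X_A$ is smooth and satisfies a Laplace equation of order 2, then $X_A$ is a scroll.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\sigma$ be free, with edges $e_1,\dots,e_m$ at $v$, and let $x_1,\dots,x_m$ be the corresponding coordinates. Then $x_0=1-\sum x_i$ is a coordinate at $v+e_1$. So $x_0,\dots,x_m$ are equations of facets, and every vertex lies on exactly $m$ of these facets. They define a scroll fibration, the only one with section $\sigma$. Conversely, let $e$ lie in a section of a scroll fibration and let $f$ lie outside it. Then $f$ and $f+c(e,f)e$ are both contracted, so $c(e,f)=0$.

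(2) By \eqref{basic}, the lifts of an edge of $\Delta_m$ at the two ends of a contracted edge have the same norm. The fibre over a vertex has a connected graph, so all the lifts have the same norm.

(3) Take $Q\ne0$ vanishing on $A$, and $e\in E_v$ not null. If $f\not\sim e$, then $v+e+f\in P$ by Lemma \ref{blocks}(2). So $(e,f)=Q(v+e+f)=0$, and $c(e,f)=0$. The block of $e$ is free.
\end{proof}

\section{The Main Theorem}

We begin with the polytopes that occur in the classification.

\begin{ex}[Weyl polytopes]\label{weyl}
Let $D$ be a Dynkin diagram of finite type, not necessarily connected, whose nodes we identify with the simple roots. Let $W_D$ be its Weyl group, and let $I$ be a set of \emph{marked} nodes meeting every component. Put $\lambda_I=-\sum_{i\in I}\omega_i$, where the $\omega_i$ are the fundamental weights, and
$$\Pi(D,I)=\conv(W_D\lambda_I).$$
The lattice is the root lattice translated by $\lambda_I$. The vertices lie on a sphere, the edges have length one, and the edges at $\lambda_I$ are the images of the marked roots under the stabilizer $W_{D\setminus I}$ (see \cite{Ma,R}). If $D$ is simply laced, we give the roots norm 1.

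A \emph{tail} of a marked node $\alpha$ is a component of $D\setminus I$ which is a path $\beta_1,\dots,\beta_m$, joined to the rest of $D$ only by a bond between $\beta_1$ and $\alpha$, all these bonds being simple. We say that $\Pi(D,I)$ is \emph{tailed} if all components of $D\setminus I$ are tails and no node has two tails. The edges at $\lambda_I$ are then the roots $\alpha+\beta_1+\dots+\beta_i$, $i\ge0$, and they form a basis. So a tailed Weyl polytope is inscribed. It has one block through $\lambda_I$ for each marked node.

We need one more family. Let $k,t\ge2$. Let $D$ consist of a path $\alpha_2,\dots,\alpha_k$ and of $t$ further paths, with $a_1,\dots,a_t\geq 1$ nodes, each joined by one end to $\alpha_2$. If $D$ is of type $A$, $D$ or $E$, we put
$$G_k(a_1,\dots,a_t)=\Pi(D,\{\alpha_k\}).$$
This family includes the hypersimplices, the cross-polytopes and the Gosset polytopes.
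\end{ex}

\noindent{\bf Truncations.}
Let $1\le k<n$. Let $\Pi$ be an $n$-dimensional lattice polytope, not necessarily smooth, with vertices on a quadric $Q$. Assume that $q(u-w)=1$ for adjacent vertices $u,w$, and that all $k$-faces are simplices. For a face $G$ of dimension less than $k$, let $N(G)$ be the convex hull of the vertices $w\notin G$ such that $\conv(G,w)$ is a face.

The neighbours $w$ of a vertex $u$ lie on the hyperplane $dQ_u(w-u)=-1$. So $N(u)$ is a cross section of the tangent cone at $u$, and $q(w-u)=-dQ_u(w-u)>0$ for every vertex $w\neq u$. By induction, $N(u_0,\dots,u_i)$ is the convex hull of the neighbours of $u_i$ in $N(u_0,\dots,u_{i-1})$.

We say that $\Pi$ is \emph{$k$-admissible} if, in addition, for every $(k-1)$-face $G$ and every vertex $w$ of $N(G)$, the vectors from $w$ to the vertices of $G$ and to its neighbours in $N(G)$ form a basis of $M$. A \emph{flag} is an ordering $(u_0,\dots,u_k)$ of the vertices of a $k$-face. For $1\le j\le k$ we define
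$$T_{k,j}(\Pi)=\conv\Big\{\sum_{i=0}^k m_iu_i\ \Big|\ (u_0,\dots,u_k)\text{ a flag}\Big\},\qquad m_i=\min(k+1-i,\,j+1).$$
For instance, $T_{1,1}(\Pi)$ is obtained by cutting off the vertices of $3\Pi$. Given simple roots $\alpha_1,\dots,\alpha_k$ of type $A_k$, the \emph{chain of type $(k,j)$} is the following list of $j$ sets:
$$\{\alpha_1\},\ \dots,\ \{\alpha_{j-1}\},\ \{\alpha_j,\ \alpha_j+\alpha_{j+1},\ \dots,\ \alpha_j+\dots+\alpha_k\}.$$

\begin{lem}\label{truncation}
If $\Pi$ is $k$-admissible, then $T_{k,j}(\Pi)$ is primitive, and its quadric has quadratic part $q$. Every flag gives a vertex. The edges at this vertex are the edges of $N(u_0,\dots,u_{k-1})$ at $u_k$, and the chain of type $(k,j)$ with $\alpha_i=u_{k-i+1}-u_{k-i}$. The $j$ sets of the chain span blocks.
\end{lem}
\begin{proof}
Let $Z$ be the set of the points $v=\sum m_iu_i$. The listed vectors form a basis $E$. We have $v+E\subset Z$, since adding one of them amounts to replacing $u_k$ or to exchanging two entries of the flag.

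Let $\varphi$ be a generic linear form, and suppose that $\varphi<0$ on $E$. After reordering the entries of equal weight, $\varphi(u_0)>\dots>\varphi(u_k)$, and $u_k$ maximizes $\varphi$ on $N(u_0,\dots,u_{k-1})$. By descending induction, $\varphi$ is larger at $u_i$ than at its neighbours in $N(u_0,\dots,u_{i-1})$, so $u_i$ maximizes $\varphi$ on that polytope (on $\Pi$ if $i=0$). Thus $\varphi$ determines the flag. A point maximizing $\varphi$ on $Z$ also has $\varphi<0$ on its basis, so it is $v$. Since this holds for all such $\varphi$, the tangent cone at $v$ is spanned by $E$. Hence $T_{k,j}(\Pi)$ is smooth, with edges of length one.

With $m=\sum m_i$ we have $m^2Q(v/m)=-\sum_{i<i'}m_im_{i'}$ for all $v\in Z$, so the polytope is inscribed. Going along an edge $e$ of $N(u_0,\dots,u_{k-1})$ adds $0$ or $e$ to each chain edge, so $e$ spans no triangle with a chain edge. The chain edges span the tailed polytope $\Pi(A_k,\{\alpha_1,\dots,\alpha_j\})$. This gives the blocks, and shows that the polytope is not a simplex. Finally $(e,\alpha_1)=-q(e)\ne0$, so $E$ does not split into two orthogonal parts. In a product it would, by \eqref{basic}.
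\end{proof}

\begin{ex}[Orbit polytopes and pyramids]\label{pyramids}
A simply laced tailed Weyl polytope of dimension at least 2 is $1$-admissible.

The polytope $G_k(a_1,\dots,a_t)$ is $k$-admissible. Indeed, for a simply laced diagram with one marked node $\alpha$, the polytope $N(\lambda_{\{\alpha\}})$ is obtained by deleting $\alpha$ and marking its neighbours. Hence $W_D$ is transitive on ordered $(k-1)$-faces, $N(u_0,\dots,u_{k-2})=\Delta_{a_1}\times\dots\times\Delta_{a_t}$, and $N(u_0,\dots,u_{k-1})$ is a simplex. The $k$-faces are simplices, as they correspond to paths starting at $\alpha_k$. The edges of the product at a vertex, together with $\alpha_2,\dots,\alpha_k$, form a basis of the root lattice.

Let $\Pi$ be one of these $k$-admissible polytopes, and let $\Pyr\Pi$ be the pyramid over it with apex $z$ at lattice height one. Extend $Q$ by
$$Q\big((1-s)y+sz\big)=(1-s)^2Q(y)-s(1-s)$$
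for $y$ in the hyperplane of the base. Then all edges have norm 1. If a $(k-1)$-face $G$ lies in the base, $N(G)$ is a pyramid over a simplex. If $G$ contains $z$, then $N(G)$ is $\Pi$ for $k=1$, and $\prod\Delta_{a_i}$ for $k\ge2$. So $\Pyr\Pi$ is $k$-admissible too.
\end{ex}

\begin{ex}[Cupolas]\label{cupolas}
Let $B=\Pi(D,I)$ be simply laced and tailed. Suppose that $I=I'\sqcup I''$, where both parts are nonempty and every node of $I'$ is adjacent to every node of $I''$. Put $B'=\Pi(D,I')$ and $B''=\Pi(D,I'')$. A \emph{cupola} is one of the Cayley polytopes
$$B'*B*\dots*B,\qquad B'*B''*B*\dots*B,$$
with $b\ge1$ copies of $B$. That is, we place these layers over the vertices of a simplex and take the convex hull. For $D=A_2$ and $b=1$, the first one is the usual triangular cupola.

Let us check that cupolas are $1$-admissible. We treat the second one; the first is a facet of it, and is handled by omitting $f_{z'}$ below. Two vertices in different layers are adjacent exactly when their normal cones in the layers share a Weyl chamber. Let $x$ be the vertex $\lambda_I$ in the first copy of $B$. The edges at $x$ are:
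\begin{itemize}
\item the edges $f_p$ of $B$ in the blocks of $I'$, and the edges $f_r$ in the blocks of $I''$;
\item $b-1$ vectors $f_o$ leading to $\lambda_I$ in the other copies of $B$;
\item the vectors $f_z$ and $f_{z'}$ leading to $\lambda_{I'}\in B'$ and $\lambda_{I''}\in B''$.
\end{itemize}
We take them as a basis of $M$. Extend $q$ from the root lattice by giving the vectors $f_o,f_z,f_{z'}$ norm 1 and mutual products 1, and by
\begin{equation}\label{cupolagram}
(f_z,f_r)=(f_{z'},f_p)=1,\qquad (f_z,f_p)=(f_{z'},f_r)=(f_o,f_p)=(f_o,f_r)=0 .
\end{equation}
Put $Q(x+\sum y_uf_u)=q(\sum y_uf_u)-\sum y_u$. At a point with component $\mu$ in the weight space, the derivative of $Q$ along a root $\alpha$ is $(\mu,\alpha)$. So $Q$ is $W_D$-invariant. It follows that $Q$ vanishes at all vertices and that all edges have norm 1.

The basis condition is clear at $x$. By symmetry, it remains to check it at $y=x+f_z$, whose stabilizer is $W_{D\setminus I'}$. Let $S$ be the set of sums of vectors $f_r$ with at most one term from each block. The orbit of $\lambda_{I''}$ under the stabilizer is $\lambda_{I''}+S$, and the orbits of the roots in $I'$ form the set $\{f_p\}+S$. So the edges at $y$ are the vectors $g+s$ with $s\in S$ and $g\in\{f_p,\,-f_z,\,f_o-f_z,\,f_{z'}-f_z\}$. These vectors $g$ and the $f_r$ form a basis. Thus $N(y)$ is a product of unit simplices, and the condition holds.
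\end{ex}

We can now state our result.

\begin{thm}\label{mainthm}
{\rm (1)} Let $P$ be a smooth polytope. Let $\pi_i:P\to P_i$ run over its scroll fibrations and its fibrations onto primitive polytopes, up to isomorphism of the target. Then
$$\cL(P)=\bigoplus_i\pi_i^*\cL(P_i).$$
Here $\dim\cL(\Delta_m)=\binom{m+1}2$, and $\dim\cL(P_i)=1$ if $P_i$ is primitive.

{\rm (2)} The primitive polytopes are exactly the following:
\begin{itemize}
\item[(a)] the tailed Weyl polytopes $\Pi(D,I)$ with $D$ connected and $|I|\ge2$;
\item[(b)] $T_{1,1}(\Pi)$ and $T_{1,1}(\Pyr\Pi)$, where $\Pi$ is a simply laced tailed Weyl polytope of dimension at least $2$;
\item[(c)] $T_{k,j}(\Pi)$ and $T_{k,j}(\Pyr\Pi)$, where $\Pi=G_k(a_1,\dots,a_t)$ and $1\le j\le k$;
\item[(d)] $T_{1,1}(\Pi)$, where $\Pi$ is a cupola.
\end{itemize}

{\rm (3)} The smooth toric varieties satisfying a Laplace equation of order 2 are the $X_A$ with $A_0(P)\subset A\subset P\cap M\cap\{Q=0\}$, where $P$ is smooth and $Q$ is a nonzero element of the sum in {\rm (1)}. Each of them is a scroll, or a toric bundle whose fibre is given by an inflation of a polytope listed in {\rm (2)}.
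\end{thm}

Some polytopes appear in more than one of the families (a)--(d). Part (3) follows from the other two and from Propositions \ref{dictionary} and \ref{bundle}. We prove (1) first, by contracting the null edges. The proof of (2) is completed after Lemma \ref{group}.

\begin{prop}\label{contract}
Let $0\ne Q\in\cL(P)$ vanish on all free blocks. Then $Q=\pi^*\bar Q$ for a fibration $\pi:P\to\bar P$ and a quadric $\bar Q\in\cL(\bar P)$ without null edges.
\end{prop}
\begin{proof}
We first show that a null edge $e\in E_v$ lies in the radical of $q$. By \eqref{basic} it is orthogonal to the edges outside its block $\sigma$. So we may assume that $\sigma$ has an edge $e'$, at a vertex $u$, which is not null. Then $\sigma$ is a unit simplex which is not free, and there is $f\in E_v$ with $c=c(\sigma,f)>0$. The edge $f+c(u-v)$ at $u$ has the same norm as $f$, and its product with $e'$ is $-cq(e')\ne0$. By \eqref{basic} we get $q(f)\ne0$, and then $c(f,e)=0$. Thus $e\in E_{v+f}$. Since $v+f+(1+c)e\in P$, this edge at $v+f$ has length at least 2 and is a block by itself. So $e$ is orthogonal to the basis $E_{v+f}$.

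Let $K_v$ be the span of the null edges of all blocks through $v$. It is spanned by some vectors of $E_v$ and some differences of two of them. We claim that $K_v\subset K_{v'}$ for every neighbour $v'=v+le$. This is clear for the null edges in the block of $e$. For $f\not\sim e$ write $f'=f+c(e,f)e$. If $f$ is null, so is $f'$, and $f'=f$ unless $e$ is null. Hence $f\in K_{v'}$. Now let $f_1\sim f_2$ be edges which are not null, but have null difference. Then $f_1'-f_2'=f_1-f_2$ unless $e$ is null. In either case $f_1'-f_2'$ lies in the radical, so $f_1'\sim f_2'$ by \eqref{acute}, and $f_1-f_2\in K_{v'}$. This proves the claim.

Thus $K=K_v$ does not depend on $v$. By \eqref{local}, $Q$ is invariant under translation by $K$. Let $\pi$ be the projection along $K$. For each vertex $v$, the set $\pi(E_v)\setminus\{0\}$ is a basis of $\pi(M)$, and it spans the tangent cone of $\bar P=\pi(P)$ at $\pi(v)$. So vertices go to vertices and $\bar P$ is smooth. Its edges are images of edges which are not null, so they have length one.
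\end{proof}

Suppose now that $Q\in\cL(P)$ has no null edges. Let $s_e(y)=y-\frac{(y,e)}{q(e)}e$ be the reflection in an edge $e$. By \eqref{basic},
\begin{equation}\label{walk}
E_{v+e}=\{-e\}\cup\{f-e\mid f\sim e,\ f\ne e\}\cup\{s_ef\mid f\not\sim e\}.
\end{equation}
The affine reflection with linear part $s_e$ exchanging $v$ and $v+e$ is the only reflection with this linear part that preserves $Q$. For two blocks $\sigma,\tau$ through $v$, Lemma \ref{blocks} gives a constant $\kappa$ such that
\begin{equation}\label{kappa}
(e,f)=-\kappa\, q(e)q(f)\qquad\text{for all $e,f\in E_v$ with $e$ in $\sigma$ and $f$ in $\tau$.}
\end{equation}
We call $\sigma$ and $\tau$ \emph{adjacent} if $\kappa\ne0$. This defines a graph on the blocks through $v$, the \emph{diagram} at $v$.

The \emph{frame} at $v$ is the set $E_v$ with the relation $\sim$. It determines the edges at each neighbour, but it need not determine the frame there. This is the main difficulty. Let $g,h\in E_v$ lie outside the block of $f$. We say that they \emph{merge across $f$} if $g\not\sim h$ but $s_fg\sim s_fh$ at $v+f$. We say that they \emph{split across $f$} in the opposite situation.

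\begin{lem}\label{product}
Assume that there are no null edges.
\begin{enumerate}
\item If $g,h$ merge across $f$, then neither is orthogonal to $f$. An edge $d\not\sim f$ orthogonal to $f$ is orthogonal to both of $g,h$ or to neither.
\item If the diagram at some vertex is disconnected, then $P$ is a product and $Q$ is a sum of quadrics pulled back from the factors. In a product, all diagrams are disconnected.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\tau$ be the triangle spanned by $s_fg,s_fh$. If $g$ or $h$ is orthogonal to $f$, then both are, and $-f$ is an edge at all three vertices of $\tau$. Then $\tau-f$ is a face and $g\sim h$, a contradiction. Next, $d$ is an edge at $v+f$. By \eqref{kappa} it is not in the block of $\tau$, and \eqref{kappa} again gives the last assertion.

(2) Split $E_v$ into two orthogonal unions of classes, with spans $M'$ and $M''$. By \eqref{walk} and (1), every block at a neighbouring vertex is again parallel to $M'$ or to $M''$. So this holds at all vertices. Hence every facet is parallel to all of $M'$ or to all of $M''$, and $P$ is a product. The decomposition of $Q$ follows from \eqref{local}, and the converse from \eqref{basic}.
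\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
Let $Q\in\cL(P)$. By Proposition \ref{scroll}(2), if $Q$ does not vanish on a free block, we can increase the number of null edges by subtracting a quadric pulled back by a scroll fibration. So we may assume that Proposition \ref{contract} applies. By Lemma \ref{product}, $\bar Q$ is a sum of quadrics on factors of $\bar P$ with connected diagrams. If a factor is not a simplex, all its norms have the same sign by \eqref{basic}, so it is primitive. A fibration onto a simplex factors through a scroll fibration by Proposition \ref{bundle}, since inflations of simplices are simplices. Thus the spaces $\pi_i^*\cL(P_i)$ span $\cL(P)$.

Say that $e,f\in E_v$ are \emph{linked} if $c(e,f)$ and $c(f,e)$ are positive. By \eqref{basic}, the norms of linked edges are in a fixed positive ratio, whatever $Q\in\cL(P)$ is. In a primitive polytope each $E_v$ is connected under this relation. So one norm determines all the others, and $\dim\cL(P)=1$.

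For a fibration onto a primitive polytope, lifts of linked edges are linked: they do not span a triangle, because its image would be one, and \eqref{basic} applies to the pulled back quadric. Hence the edges at $v$ which are not contracted form a connected component for linking.

It remains to see that two different $\pi_i$ cannot both preserve an edge $e\in E_v$. Then the sum is direct, because a quadric with only null edges is zero. If one of them is a scroll fibration, the block of $e$ is free and $e$ is linked to nothing. So both are scroll fibrations, and they coincide by Proposition \ref{scroll}(1). Otherwise let $Q,Q'$ be the two pulled back quadrics, scaled to agree on $e$. The two fibrations preserve the same edges at $v$. The norms agree on $E_v$, and also on $E_{v+f}$ for each preserved edge $f$. So all products of edges at $v$ agree, and $Q=Q'$. The kernel of either fibration is spanned by the null edges, since two lifts of the same edge span a triangle by \eqref{acute}. So the fibrations coincide.
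\end{proof}

The polytopes in part (2) are primitive, by Lemma \ref{truncation} and Examples \ref{weyl}, \ref{pyramids} and \ref{cupolas}. We turn to the converse. From now on $P$ is inscribed in $Q$.

Consider independent vectors of positive norm whose Cartan numbers $(\alpha,\beta)/q(\alpha)$, $\alpha\neq\beta$, are nonpositive integers. Edges taken from distinct blocks at a vertex are an example. We attach to them a diagram with bonds in the usual way. If their reflections generate a finite group, this diagram is of finite type, because the group preserves a positive definite form.

\begin{lem}\label{equilateral}
If all triangles of $P$ are equilateral, then $P$ is a tailed Weyl polytope.
\end{lem}
\begin{proof}
By \eqref{acute} nothing splits, and hence nothing merges. If $f\sim e$ and $f\neq e$, then $f-e=s_ef$. So $s_e$ maps the frame at $v$ to the frame at $v+e$, and one frame determines $P$. It follows that the affine reflection in any edge preserves $P$. These reflections therefore generate a finite group.

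For each block through $v$, with edges $e_1,\dots,e_m$, take the marked node $e_1$ with the tail $e_2-e_1,\dots,e_m-e_{m-1}$. By \eqref{kappa} the tail is orthogonal to the other blocks. We obtain a marked diagram $(D,I)$ of finite type. The polytope $\Pi(D,I)$ has only equilateral triangles and has the same frame as $P$ at a vertex, so it is $P$.
\end{proof}

In particular, a 2-face which is not a triangle is a square, hexagon, octagon or dodecagon, according as $c(e,f)c(f,e)$ is $0$, $1$, $2$ or $3$.

\begin{lem}\label{small}
\begin{enumerate}
\item Let $\sigma$ be a block which is not equilateral, and let $f$ be an edge of an adjacent block at $v$. Then $c(\sigma,f)=1$, and all norms in $\sigma$ lie in $\{q(f),2q(f),3q(f)\}$.
\item Let $g,h$ merge across $f$, with $q(f)=1$ and $q(g)\le q(h)$. Then the norms of $g,h,g-h$ are $(1,1,2)$, $(1,1,3)$ or $(1,2,3)$. In the last two cases $P$ has a dodecagonal face.
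\item Take $m$ edges at $v$ from distinct blocks. If $m=3$, their diagram is of finite type or is a triangle with simple bonds. If their diagram is a path, it is of finite type.
\item At each of its vertices, a block which is not equilateral has at most one adjacent block, and the latter is equilateral.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $c=c(\sigma,f)$. At a vertex $u$ of $\sigma$ we have the edge $f_u=f+c(u-v)$, of norm $q(f)$. For each edge $e$ of $\sigma$ at $u$ we have $cq(e)=c(f_u,e)q(f)$ and $1\le c\cdot c(f_u,e)\le3$. If $c\ge2$, all $c(f_u,e)$ equal 1 and $\sigma$ is equilateral.

(2) We have $(g,h)\le0$, that is, $q(g-h)\ge q(g)+q(h)$. Apply (1) to the triangle at $v+f$, using Lemma \ref{product}(1).

(3) Work in the face spanned by these edges. If it has no triangles, apply Lemma \ref{equilateral}. Otherwise walk from $v$ to a nearest vertex lying on a triangle. By \eqref{walk} the Gram matrix does not change, and in the last step two edges $g,h$ merge across some $f$. By (2), the diagram of $g,f,h$ is $A_3$, a triangle with simple bonds, or $C_3$. In a path with $m>3$ there would be a further edge orthogonal to $f$ and to exactly one of $g,h$, contrary to Lemma \ref{product}(1).

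(4) Let $v$ be an endpoint of an edge $e$ of maximal norm in the block $\sigma$. By (1), $e$ has a multiple bond to each adjacent block, so by (3) there is at most one such block $\tau$. It is equilateral by (1), since $e$ has larger norm than the edges of $\tau$ at $v$. Hence $\tau$ does not split when we move to another vertex of $\sigma$, and the remaining edges stay orthogonal to $\sigma$.
\end{proof}

If $P$ is primitive and all its triangles are equilateral, it belongs to family (a). \emph{For the rest of the proof, $P$ is primitive and has a triangle which is not equilateral.}

\begin{prop}\label{chain}
After rescaling $Q$, there is a block $\sigma$, not equilateral, with the following properties.
\begin{enumerate}
\item At each vertex of $\sigma$ the other blocks form a chain of type $(k,j)$, with roots of norm 1. Only its first block is adjacent to $\sigma$.
\item No triangle of $\sigma$ has norms $(3,3,3)$.
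\item If $k\ge2$, then $P$ has no dodecagonal face.
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to prove (1) at one vertex. Indeed, nothing merges across an edge of $\sigma$ when only one block is adjacent to it, and equilateral blocks do not split.

\vskip 1mm\noindent\underline{Case 1:} $P$ has a dodecagon. Let it be spanned at $v$ by $e$ and $f$, with $q(e)=3$ and $q(f)=1$, and let $\sigma,\tau$ be their blocks. The diagram is connected, so by Lemma \ref{small}(3) there is no third block. By Lemma \ref{small}(1), $\tau$ is equilateral.

An equilateral triangle cannot be joined to an edge by triple bonds. Otherwise, in the 3-face they span, nothing could split or merge as we walk, so all triangles of that face would be equilateral. Lemma \ref{equilateral} would then give a connected Dynkin diagram of rank 3 with a triple bond. Therefore $\tau$ is a single edge and (2) holds. Since $P$ is not a polygon, $\sigma$ is not equilateral. We get $k=1$.

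\vskip 1mm\noindent\underline{Case 2:} $P$ has no dodecagon. Let $\sigma$ be any block which is not equilateral. Scale $Q$ so that its adjacent block has norm 1, and take an edge $e\in E_v$ of $\sigma$ of norm 2. Let $G$ be the face spanned by $e$ and all edges at $v$ outside $\sigma$. Its diagram at $v$ is connected, so all its diagrams are.

\vskip 1mm\noindent{\bf Claim:} At each vertex $w$ of $G$ there is an edge $e_w$ of norm 2 which is a block of $G$ by itself and has exactly one adjacent block $\tau_w$. This block is equilateral of norm 1.

\vskip 1mm
The Claim holds at $v$. Suppose that it holds at $w$, go along an edge $g$, and put $e_{w+g}=s_ge_w$. The edge $e_w$ does not merge with anything, by Lemma \ref{small}(2). By \eqref{walk}, the other edges at $w+g$ which are not orthogonal to $e_{w+g}$ are the reflections of the edges of $\tau_w$. They lie in one block by \eqref{acute}, and they exhaust it by \eqref{kappa}. This proves the Claim.

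Suppose that $G$ has a block $\sigma'$ which is not equilateral. Let $w$ be an endpoint of an edge $e'$ of maximal norm in $\sigma'$. A shortest path from $e_w$ to $\sigma'$ in the diagram at $w$ gives a path of edges from $e_w$ to $e'$. It has a multiple bond at each end, and these bonds are distinct since $\sigma'\neq\tau_w$. This contradicts Lemma \ref{small}(3).

So $G$ is a tailed Weyl polytope. In its Dynkin diagram, $e$ is a marked end node whose norm is twice that of its neighbour. The diagram is therefore $C_{k+1}$ for some $k\ge1$. Its other nodes form a path $\alpha_1,\dots,\alpha_k$, and the unmarked ones form a tail $\alpha_{j+1},\dots,\alpha_k$ with $1\le j\le k$. This proves (1), and (2) and (3) are clear.
\end{proof}

Fix such a block $\sigma$, with vertex set $V$. Let $f_u$ be the chain edge $\alpha_1$ at $u\in V$, chosen so that $f_w-f_u=w-u$. The roots $\alpha_2,\dots,\alpha_k$ do not depend on $u$. We call $a(u,w)=q(u-w)\in\{1,2,3\}$ the \emph{label} of the edge $uw$. Then
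\begin{equation}\label{gram}
(f_u,f_w)=2-a(u,w),\qquad (f_u,\alpha_2)=-1,\qquad (f_u,\alpha_i)=0\quad(i>2).
\end{equation}
The label 3 occurs only if $k=1$. The edges $up$ and $ur$ make an \emph{acute} angle if their product is positive, that is, if $a(u,p)+a(u,r)>a(p,r)$. We call $u\in V$ \emph{ordinary} if all angles of $\sigma$ at $u$ are acute, and \emph{special} otherwise. Acute angles never split, by \eqref{acute}. We now prove a converse.

\begin{lem}\label{split}
\begin{enumerate}
\item Let a triangular face $zpr$ have an angle at $z$ which is not acute, and let $f\in E_z$ lie in a block adjacent to that of the triangle. Then $p-z$ and $r-z$ split across $f$.
\item If $g,h\in E_v$ merge across $f$ and $q(g)=q(f)$, then $-g$ and $s_gh$ merge across $s_gf$ at $v+g$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Work in the 3-face spanned by the triangle $\theta$ and $f$. By Lemma \ref{small}(1) we may assume $q(p-z)=q(f)$. The third edge at $p$ is $g=f+p-z=s_f(p-z)$. Let $\rho$ be the affine reflection in this edge. The angle at $p$ is acute, so $\rho(\theta)$ is a face. Put $v=z+f$. By \eqref{walk}, $\rho$ maps the edges at $p$, $z$, $v$ to the edges at $\rho(p)$, $\rho(z)$, $\rho(v)$. Since $(v-p,g)=0$, we have $\rho(v)=v+g$. Thus the edges at $v+g$ have the same Gram matrix as those at $z$, and no two of them make an acute angle.

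If there were no splitting, $g$ and $s_f(r-z)$ would span a copy of $\theta$ at $v$. Its vertex $v+g$ corresponds to $p$, so it has an acute angle. This is a contradiction.

(2) Merging at $v$ is the situation above, seen from $v$. The vertex $v+g=\rho(v)$ is joined to the vertex $\rho(z)$ of the triangle $\rho(\theta)$. Applying (1) to this triangle gives the assertion.
\end{proof}

\begin{prop}\label{labels}
One of the following holds.
\begin{itemize}
\item[(i)] All vertices of $\sigma$ are ordinary.
\item[(ii)] There is exactly one special vertex $z$, and all labels at $z$ equal $1$.
\item[(iii)] We have $k=1$. There is a special vertex $z$ and at most one other, $z'$. The ordinary vertices form three disjoint sets $V'\neq\emptyset$, $V''\neq\emptyset$ and $O$. The edges with label $3$ are exactly those between $V'$ and $V''$. All labels within $O\cup\{z,z'\}$ equal $1$, and for $p\in V'$, $r\in V''$, $o\in O$,
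$$a(z,r)=a(z',p)=1,\qquad a(z,p)=a(z',r)=a(o,p)=a(o,r)=2.$$
\end{itemize}
\end{prop}
\begin{proof}
Let $z$ be special. By Lemma \ref{split}, two edges of $\sigma$ at $z$ lie in the same block after crossing $f_z$ exactly when they make an acute angle. So acuteness at $z$ is an equivalence relation on $V\setminus\{z\}$. It has at least two classes, and \eqref{kappa} holds between any two of them.

Suppose that all labels at $z$ equal 1. Then the labels equal 1 within a class, and they are constant and at least 2 between two classes. A triangle not containing $z$ has labels $(1,s,s)$ or has all labels at least 2, so its angles are acute. A triangle containing $z$ has acute angles at its other vertices. This is (ii).

Otherwise $V'=\{p\mid a(z,p)\ge2\}$ is not empty. It lies in a single class $V'\sqcup O_1$. Let $V''$ be the union of the other classes. For $p\in V'$ and $r\in V''$ the angle at $z$ is not acute, so $a(z,p)=2$, $a(z,r)=1$ and $a(p,r)=3$. Hence $k=1$. The product of these two edges is zero, so \eqref{kappa} gives $a(o,r)=2$ for $o\in O_1$. Acuteness at $z$ gives $a(o,o')=1$ and $a(o,p)\le2$. As there is no triangle $(3,3,3)$, the label 3 occurs only between $V'$ and $V''$.

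Let $z'$ be another special vertex. It is not of the first kind, so the last paragraph applies to it. It lies on no edge with label 3, so $z'\in O_1$. Its two sets are $V'$ and $V''$ in some order, since they are determined by the label 3. As $a(z',r)=2$, they are interchanged, and $a(z',p)=1$ for all $p\in V'$.

Conversely, if $o\in O_1$ and $a(o,p)=1$ for some $p$, the angle between $oz$ and $op$ is not acute, so $o$ is special. Finally, suppose that $z',z''\in O_1$ are both special. At $z'$, the edge to $z''$ makes acute angles with the edges to $z$ and to $p$, while the angle between these two is not acute. This contradicts transitivity. So (iii) holds with $O=O_1\setminus\{z'\}$.
\end{proof}

Let $W$ be the group generated by the affine reflections in the chain edges at the ordinary vertices of $\sigma$.

\begin{lem}\label{group}
\begin{enumerate}
\item Suppose that the edges at a vertex of $P$ have the same Gram matrix as those at a vertex of $\sigma$, and that the $j$ sets of the chain span blocks. Then nothing merges across an edge of the $i$-th block of the chain, for $i\ge2$.
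\item At an ordinary vertex, nothing merges or splits across any chain edge.
\item For $w\in W$, the simplex $w\sigma$ is a block of $P$, and $w$ maps the frames along $\sigma$ to the frames along $w\sigma$. The group $W$ is finite.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Only the blocks $i-1$ and $i+1$ could merge. Take an edge of block $i-2$, or an edge outside the chain if $i=2$. It is orthogonal to the blocks $i$ and $i+1$, but not to block $i-1$. This contradicts Lemma \ref{product}(1).

(2) All angles in all blocks are acute, so nothing splits. By (1), it remains to exclude that $\sigma$ merges with the second block of the chain across $f_u$. In that case $k\ge2$. Some edge of $\sigma$ at $u$ has label 2, for otherwise acuteness would make $\sigma$ equilateral. By Lemma \ref{small}(2) there is a dodecagon, contrary to Proposition \ref{chain}(3).

(3) The frames along $\sigma$ are determined by any one of them. So the first assertion holds for the generators by (2). The same argument applies to each $w\sigma$, and we conclude by induction. Now $W$ maps the affinely spanning set $\{u\}\cup(u+E_u)$ into the finite set of vertices of $P$. So $W$ is finite.
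\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
A triangle of ordinary vertices has acute angles, so if one of its labels is 1 the other two are equal. Hence the label 1 defines an equivalence relation on the ordinary vertices, and the labels between two classes are constant. For each class $u_1,\dots,u_m$ take the path of roots
$$f_{u_1},\ f_{u_2}-f_{u_1},\ \dots,\ f_{u_m}-f_{u_{m-1}},$$
and add the roots $\alpha_2,\dots,\alpha_k$. By \eqref{gram} we obtain a simply laced diagram $D$. Its reflections belong to $W$, so $D$ is of finite type.

We now choose a polytope $\Pi$. If $k=1$, let $\Pi_0$ be the tailed Weyl polytope of $D$ in which the first node of each path is marked. If $k\ge2$, the paths are mutually orthogonal and are joined to $\alpha_2$. There are at least two of them, since $\sigma$ is not equilateral. We let $\Pi_0=G_k(a_1,\dots,a_t)$, where the $a_i$ are the sizes of the classes. In the three cases of Proposition \ref{labels} we take:
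\begin{itemize}
\item[(i)] $\Pi=\Pi_0$;
\item[(ii)] $\Pi=\Pyr\Pi_0$;
\item[(iii)] the cupola $\Pi$ in which $I'$ and $I''$ are the classes of $V'$ and $V''$, and $b=|O|+1$. It has the layer $B''$ if and only if $z'$ exists.
\end{itemize}
Put $P_0=T_{k,j}(\Pi)$. Compare \eqref{gram} and Proposition \ref{labels} with Lemma \ref{truncation}, Example \ref{pyramids} and \eqref{cupolagram}. We see that $P_0$ has a block with the same frames and Gram matrices as $\sigma$. By \eqref{local}, we may assume that $P$ and $P_0$ are inscribed in the same quadric, and that they share $\sigma$ and the frames along it.

If $k\ge2$, the edges of $P_0$ have norm 1 or 2, so it has no dodecagon. Hence Lemma \ref{group} applies to both polytopes, and their frames agree along $W\sigma$. The group $W$ contains $W_D$, which acts on $P_0$ through its action on $\Pi$. (In case (iii), the component of $D$ given by $O$ permutes the copies of $B$.)

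We show that every vertex of $P_0$ is a vertex of $P$ with the same edges. Since the graph of $P$ is connected, this gives $P=P_0$.

\vskip 1mm\noindent\underline{Case (i).} The group $W_D$ is transitive on the ordered $(k-1)$-faces of $\Pi$. So all vertices of $P_0$ lie in $W\sigma$.

\vskip 1mm\noindent\underline{Case (ii).} A vertex of $P_0$ outside $W\sigma$ comes from a flag having the apex among its first $k$ entries. We can permute these entries and then exchange the apex with the last entry. So, up to $W_D$, the vertex is reached from $z$ by one edge of the first block of the chain, followed by edges of the other blocks of the chain. By \eqref{walk}, it suffices to show that the sets of the chain remain blocks along such a path, in both polytopes.

For $j=1$ there is nothing to prove, so let $j\ge2$. These blocks are equilateral, so they do not split. Suppose that an edge $g$ of $\sigma$ at $z$ merges with the second block across $f_z$. As $q(g)=1$, Lemma \ref{split}(2) gives a merging across a chain edge at the ordinary vertex $z+g$. This contradicts Lemma \ref{group}(2). In the later steps nothing merges, by Lemma \ref{group}(1).

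\vskip 1mm\noindent\underline{Case (iii).} Up to $W_D$, a vertex of $P_0$ outside $W\sigma$ lies on the facet that cuts off the vertex $\lambda_{I'}$ of $B'$ or the vertex $\lambda_{I''}$ of $B''$. By symmetry we consider the first. This facet is spanned at $z+f_z$ by the edges other than $-f_z$. In both polytopes, the blocks at $z+f_z$ are $\{-f_z\}$ and the acuteness classes at $z$. By Proposition \ref{labels}(iii), these classes are mutually orthogonal. So, by Lemma \ref{product}(1), nothing merges or splits when we go along an edge of the facet, and the same description holds at the next vertex. The frames therefore agree along the whole facet.
\end{proof}

\begin{rem}
There are finitely many primitive polytopes in each dimension. In the dimensions considered in \cite{P} they are as follows. For $n=2$ we get the hexagon, the octagon and the dodecagon. For $n=3$ we get six Weyl polytopes, two for each of $A_3$, $B_3$, $C_3$. We also get the truncations $T_{1,1}$ of seven polytopes: the triangular and hexagonal prisms, the truncated tetrahedron, the truncated octahedron, the square and hexagonal pyramids, and the triangular cupola.
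\end{rem}

\begin{rem}
Let $J\subset R=\Bbbk[x_0,\dots,x_n]$ be generated by monomials of degree $d\ge3$, and let $A$ be the set of exponents of the other monomials of degree $d$. Put $L=\sum x_i$. The coefficient of $x^a$ in $L^{d-2}x_ix_j$ is $\frac{(d-2)!}{a!}\,a_i(a_j-\delta_{ij})$. So the kernel of
$$\times L^{d-2}:(R/J)_2\longrightarrow(R/J)_d$$
is the space of quadrics through $A$ (compare \cite{DIV,MMO}). Theorem \ref{mainthm} thus describes, for every $d$, when this map fails to be injective for a smooth $n$-dimensional $X_A$.

For $d=3$, the systems of \cite{MM} are indexed by partitions $n+1=a_1+\dots+a_s$. For $s=2$ they are scrolls. For $s\ge3$ they are the inflations of $T_{1,1}(\Delta_{s-1})$ with $r_F=a_i$ on the $s$ coordinate facets and $r_F=1$ on the others.
\end{rem}

\begin{ex}
Let $\Pi$ be the pyramid over the $m$-dimensional cube, which is the Weyl polytope of $m$ isolated marked nodes. The vector from the centre of the cube to the apex is orthogonal to the base and has norm $1-m/4$. So the primitive polytope $T_{1,1}(\Pi)$ is inscribed in an ellipsoid for $m\le3$, in a paraboloid for $m=4$, and in a hyperboloid for $m\ge5$. In particular, the problem cannot be reduced to polytopes inscribed in spheres.
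\end{ex}

Our method rests on the relation \eqref{basic}, which is special to order 2. The classification of smooth toric varieties satisfying a Laplace equation of higher order, and with it that of smooth monomial Togliatti systems of degree at least 4, remains open.

\end{document}
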